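\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sma}{\wedge}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\holim}{holim}

\title{On the $K$-theory of monomial algebras}
\author{Claude}
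\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relative algebraic $K$-groups of every monomial algebra on a finite quiver over a perfect field of positive characteristic. This includes the quotient of $k\langle x_1,\ldots,x_r\rangle$ by an arbitrary set of words of length at least two. The algebra need not be finite dimensional or finitely presented. The groups are built from big Witt vectors, whose lengths are read off from the periodic points of a map attached to each cyclic word. Over $\bZ$ we find the ranks and the orders of the torsion subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a ring, let $Q$ be a finite quiver with vertex set $Q_0$, and let $\cR$ be any set of paths in $Q$ of length at least $2$. We consider the \emph{monomial algebra}
\[
 A=kQ/(\cR)
\]
and the ideal $m\subset A$ generated by the arrows. Since $K_*(A)\cong K_*(k)^{Q_0}\oplus K_*(A,m)$, the problem is to find the relative groups. If $Q$ has one vertex and $r$ loops then $kQ=k\langle x_1,\ldots,x_r\rangle$.

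Over a perfect field of positive characteristic several families are understood. Hesselholt and Madsen \cite{HM97b} treated $k[x]/(x^a)$, and Lindenstrauss and McCarthy \cite{LM} treated $k\langle x_1,\ldots,x_r\rangle/m^2$. Angeltveit \cite{An} generalized both results to $k\langle x_1,\ldots,x_r\rangle/m^a$. The coordinate axes $k\langle x_1,\ldots,x_r\rangle/(x_ix_j,\ i\neq j)$ were done by Hesselholt \cite{He07} for $r=2$ and by Speirs \cite{Sp} for all $r$. There are also extensions to other coefficient rings; see for instance \cite{AGH,AG,Rig}.

More is known about Hochschild and cyclic homology. Igusa and Zacharia \cite{IZ} and Han \cite{Han} reduce these invariants, for a finite dimensional monomial algebra over a field, to the case of a truncated oriented cycle. We prove such a reduction for algebraic $K$-theory, with no finiteness assumption on $A$ or $\cR$, and use it to compute the $K$-groups.

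Paths are composed from left to right. We say that a path \emph{vanishes} if it has a subpath in $\cR$.

\begin{defn}
A \emph{cyclic word} is a closed path of positive length, up to rotation. It is \emph{irreducible} if it is not a proper power, and \emph{nilpotent} if some power of it vanishes. We write $\Omega$ for the set of irreducible nilpotent cyclic words.
\end{defn}

We fix a representative $w=\alpha_1\cdots\alpha_\ell$ of each irreducible cyclic word and extend the $\alpha_i$ periodically to all $i\in\bZ$. For $i\leq j$ we put $w[i,j]=\alpha_{i+1}\cdots\alpha_j$.

\begin{defn}\label{d:invariants}
For $w\in\Omega$ of length $\ell$, define $f=f_w:\bZ\to\bZ$ by
\[
 f(i)=\min\{j>i \mid w[i,j]\text{ vanishes}\}.
\]
This induces a self-map of $\bZ/\ell$. Let $P\subset\bZ$ be the preimage of its set of periodic points, and put
\[
 n_w=|P/\ell\bZ|,\qquad a_w=|P\cap(i,f(i)]|\quad\text{for } i\in P.
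\]
Finally, put $g_w=\gcd(n_w,a_w)$, $b_w=a_w/g_w$ and $c_w=n_w/g_w$.
\end{defn}

By Lemma \ref{l:dynamics}, $a_w$ does not depend on $i$. The same lemma shows that $f$ has $g_w$ periodic orbits on $\bZ/\ell$, and that each has $c_w$ points and winds $b_w$ times around the word. We write $\bW_N(k)$ for the big Witt vectors of length $N$, with $\bW_0(k)=0$.

\begin{lettertheorem}\label{t:main}
Let $k$ be a perfect field of characteristic $p>0$ and let $A=kQ/(\cR)$ be any monomial algebra. Then $K_i(A,m)=0$ for $i\leq0$, and for $q\geq1$ there are isomorphisms of abelian groups
\begin{align*}
 K_{2q-1}(A,m)&\cong\bigoplus_{w\in\Omega}\coker\big(V_{b_w}:\bW_{\lfloor q/c_w\rfloor}(k)\to\bW_{\lfloor qb_w/c_w\rfloor}(k)\big),\\
 K_{2q}(A,m)&\cong\bigoplus_{w\in\Omega}\bW_{\lfloor q/c_w\rfloor}(k)^{\oplus(g_w-1)}.
\end{align*}
Words with $a_w=1$ contribute nothing. If the paths in $\cR$ have length at most $L$, only words of length at most $qL^2$ contribute.
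\end{lettertheorem}

If $\cR$ consists of all paths of length $a$, then $f_w(i)=i+a$ and $(n_w,a_w)=(\ell,a)$ for every $w$. For a quiver with one vertex we get Angeltveit's theorem, in the form \cite[Corollary 1.3]{An}. Another case in which the invariants can be written down at once is the following. It contains the coordinate axes and all gentle algebras.

\begin{cor}\label{c:quadratic}
In Theorem \ref{t:main}, suppose every path in $\cR$ has length $2$. Let $\nu_\ell$ be the number of irreducible cyclic words of length $\ell$ with $\alpha_i\alpha_{i+1}\in\cR$ for all $i\in\bZ$. Then
\begin{align*}
 K_{2q-1}(A,m)&\cong\bigoplus_{\ell\text{ odd}}\big(\bW_{\lfloor2q/\ell\rfloor}(k)/V_2\bW_{\lfloor q/\ell\rfloor}(k)\big)^{\oplus\nu_\ell},\\
 K_{2q}(A,m)&\cong\bigoplus_{\ell\text{ even}}\bW_{\lfloor2q/\ell\rfloor}(k)^{\oplus\nu_\ell}.
\end{align*}
\end{cor}

Theorem \ref{t:main} comes from a splitting of spectra which holds for much more general $k$. Let $\Lambda_{n,a}(k)$ be the path algebra of the oriented cycle with $n$ vertices, modulo all paths of length $a$. By a regular ring we mean a commutative regular noetherian ring.

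\begin{lettertheorem}\label{t:split}
Suppose that $k$ is regular and $\cR$ is arbitrary, or that $k$ is any unital associative ring and $m$ is nilpotent. Then
\[
 K(A,m)\simeq\bigvee_{w\in\Omega}K(\Lambda_{n_w,a_w}(k),m).
\]
For any $k$ and any finite $\cR$ the same holds with one more summand $K(k\Gamma,m)$ on the right, where $\Gamma$ is the finite quiver of Definition \ref{d:graph}.
\end{lettertheorem}

For $k=\bZ$ we determine the rank and the order of the torsion in every homotopy group of every summand (Theorem \ref{t:integers}). For $\bZ\langle x_1,\ldots,x_r\rangle/m^a$ this refines the rational calculation in \cite[Section 6]{An}.

\subsection*{Proof strategy}
As in \cite{He07,An,Sp}, we split the cyclic bar construction according to cyclic words. We then retract the summand of a nilpotent word equivariantly onto the part spanned by the periodic points of $f_w$. This is a space level version of the reduction in \cite{IZ,Han}. The space that remains is one whose equivariant homotopy type was conjectured by Hesselholt and Madsen and established in \cite{An}.

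When $m$ is nilpotent this is enough, because the cyclotomic trace $K(A,m)\to\TC(A,m)$ is then an equivalence. In general it is not, and the main additional step is to identify its fiber. For finite $\cR$ we show that the fiber is the same for $A$ as for the path algebra $k\Gamma$, which has no relations. The closed paths in $\Gamma$ correspond exactly to the non-nilpotent words. So these words together contribute $K(k\Gamma,m)$, which is zero for regular $k$. A colimit argument handles infinite $\cR$.

\subsection*{Organization}
Section \ref{s:words} contains the combinatorics of $f_w$ and a lemma on Witt vectors. We construct the retraction in Section \ref{s:arcs} and apply it to the cyclic bar construction in Section \ref{s:categories}. Section \ref{s:graph} deals with the fiber of the trace. Theorems \ref{t:main} and \ref{t:split} are proved in Section \ref{s:TC}, and Section \ref{s:integers} treats $k=\bZ$.

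\section{Cyclic words and Witt vectors}\label{s:words}

For Nakayama algebras the map $f$ goes back to Gustafson \cite{Gu}, and its graph is Ringel's resolution quiver \cite{Rin}. The first part of the next lemma is essentially known in that setting; see \cite{Sh}, and see \cite{HI} for the relation to cyclic homology. We drop the subscript $w$ when only one word is involved.

\begin{lemma}\label{l:dynamics}
Let $w\in\Omega$ have length $\ell$.
\begin{enumerate}
\item The map $f$ is non-decreasing, $f(i+\ell)=f(i)+\ell$, and $P=f^{\ell}(\bZ)$. Under an order preserving bijection $P\cong\bZ$, the map $f$ becomes addition of $a$, and translation by $\ell$ becomes addition of $n$.
\item If $a\geq2$, every integer lies in an open interval $(i,j)$ with $w[i,j]\in\cR$.
\item If $a\geq2$ and the paths in $\cR$ have length at most $L$, then $a\leq L$ and $\ell\leq nL$.
\end{enumerate}
\end{lemma}

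\begin{proof}
If $i\leq i'$ then $w[i,f(i')]$ contains $w[i',f(i')]$, so $f(i)\leq f(i')$. Periodicity is clear. The image of the $\ell$-th iterate of a self-map of $\bZ/\ell$ is its set of periodic points, so $P=f^\ell(\bZ)$. Since $f$ permutes $P/\ell\bZ$ and commutes with translation by $\ell$, it restricts to an order preserving bijection of $P$. Every order preserving bijection of $\bZ$ is a translation, and (1) follows.

Let $j\in P$, and write $j=f(i)$ with $i\in P$. By the minimality of $j$ there is an $i'\geq i$ with $w[i',j]\in\cR$. Then $f$ is constant on $[i,i']$. It is injective on $P$, so $P\cap(i,i']=\emptyset$ and
\[
 a=|P\cap(i',j]|\leq j-i'.
\]
If $a\geq2$, the predecessor $j^-$ of $j$ in $P$ therefore satisfies $[j^-,j)\subset(i',j)$. The intervals $[j^-,j)$ cover $\bZ$, which gives (2). Under the hypothesis of (3) we get $a\leq L$ and $j-j^-\leq L$. Adding up $n$ consecutive differences gives $\ell\leq nL$.
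\end{proof}

If all relations have length $2$, part (2) shows that $a\geq2$ forces $\alpha_i\alpha_{i+1}\in\cR$ for all $i$. For such a word $f(i)=i+2$ and $(n,a)=(\ell,2)$. So Corollary \ref{c:quadratic} follows from Theorem \ref{t:main}.

\begin{example}
Let $A=k\langle x,y\rangle/(x^2yx^2)$. By part (2), a word with $a\geq2$ is a cyclic word in the two blocks $s=yx^2$ and $t=yx^3$. For such a word, let $\cdots<j_0<j_1<\cdots$ be the right endpoints of the occurrences of $x^2yx^2$. The map $f$ takes its values among these, and $f(j_i)=j_{i+2}$. Hence $a=2$, and $n$ is the number of blocks. For regular $k$, Theorem \ref{t:split} gives
\[
 K\big(k\langle x,y\rangle/(x^2yx^2),m\big)\simeq K\big(k[s,t]/(s,t)^2,(s,t)\big).
\]
\end{example}

We write $W_t(k)$ for the $p$-typical Witt vectors of length $t$, with $W_t(k)=0$ for $t\leq0$.

\begin{lemma}\label{l:witt}
Let $k$ be a commutative $\bF_p$-algebra, let $N\geq0$, and let $b=p^ub'$ with $p\nmid b'$. For $j\geq1$ prime to $p$, put $t(j)=|\{r\geq0\mid p^rj\leq N\}|$. Then, with products over such $j$,
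\begin{align*}
 \bW_{\lfloor N/b\rfloor}(k)&\cong\prod_{b'\mid j}W_{t(j)-u}(k),\\
 \bW_N(k)/V_b\bW_{\lfloor N/b\rfloor}(k)&\cong\prod_{b'\nmid j}W_{t(j)}(k)\times\prod_{b'\mid j}W_{\min(t(j),u)}(k).
\end{align*}
\end{lemma}

\begin{proof}
For a finite truncation set $S$, the ring $\bW_S(k)$ is the product over $j$ prime to $p$ of the $p$-typical Witt vectors of length $|S\cap\{j,pj,p^2j,\ldots\}|$; see \cite[Section 1]{He15}. For the first formula, note that $p^rj'\leq N/b$ if and only if $p^{r+u}b'j'\leq N$. For the second, the quotient is $\bW_S(k)$ with $S=\{e\leq N\mid b\nmid e\}$, and $b$ divides $p^rj$ if and only if $b'\mid j$ and $r\geq u$.
\end{proof}

\section{Circular arcs and periodic points}\label{s:arcs}

Fix $w\in\Omega$ of length $\ell$ and an integer $e\geq1$, and put $s=e\ell$. Let $J\subset\bZ$ be a non-empty subset with $J+\ell=J$ and $f(J)\subset J$. Let $\Delta(J)$ be the simplex with vertex set $J/s\bZ$. Its faces correspond to the non-empty subsets $S\subset J$ with $S+s=S$. The group $C_e$ acts through translation by $\ell$.

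\begin{defn}
Let $Y(J)\subset\Delta(J)$ be the union of those faces $S$ which have two consecutive elements $i<j$ with $j\geq f(i)$. Put $X_e(J)=\Delta(J)/Y(J)$, where a quotient by the empty set means adding a disjoint basepoint.
\end{defn}

Clearly $Y(J)=Y(\bZ)\cap\Delta(J)$. Moreover, $S$ lies in $Y(J)$ if and only if $S\cap(i,f(i))=\emptyset$ for some $i\in J$. One direction is immediate. For the other, let $i_0$ be the largest element of $S$ with $i_0\leq i$. The next element of $S$ is then at least $f(i)\geq f(i_0)$.

Thus $Y(J)$ is a complex of the kind studied in \cite{AAFPP}, where such complexes are simplified by deleting dominated vertices. We need an equivariant form of this procedure.

\begin{prop}\label{p:retract}
The subspace $X_e(P)\subset X_e(\bZ)$ is a $C_e$-equivariant deformation retract.
\end{prop}

\begin{proof}
The set $f(J)$ satisfies the same conditions as $J$, and $P=f^\ell(\bZ)$. So it is enough to retract $X_e(J)$ onto $X_e(f(J))$. Define $\rho:J\to f(J)$ by
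\[
 \rho(j)=\max\{j'\in f(J)\mid j'\leq j\}.
\]
This commutes with translation by $\ell$, so it extends affinely to an equivariant retraction $\Delta(J)\to\Delta(f(J))$.

Let $i,j\in J$. If $j\leq i$ then $\rho(j)\leq i$, and if $j\geq f(i)$ then $\rho(j)\geq f(i)$. Applying this to all translates of $i$ by $s\bZ$, we see that $\rho$ maps the set
\[
 S_i=J\setminus\big((i,f(i))+s\bZ\big)
\]
into itself. Now $Y(J)$ is the union of the faces given by the non-empty $S_i$. The straight line homotopy from the identity to $\rho$ therefore preserves $Y(J)$. It is equivariant and stationary on $\Delta(f(J))$, and it descends to the required deformation retraction.
\end{proof}

By Lemma \ref{l:dynamics}(1), $\Delta(P)$ is a simplex with $en$ cyclically ordered vertices, and $Y(P)$ consists of the faces that miss $a-1$ consecutive ones. In the notation of \cite{HM97b,An},
\[
 X_e(P)\cong\Delta^{en-1}/C_{en}\cdot\Delta^{en-a},
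\]
with $C_e$ acting as a subgroup of $C_{en}$. If $a=1$ this is a point. For $a\geq2$ we use the following result, in which $\lambda_d$ is the $S^1$-representation $\bC(1)\oplus\cdots\oplus\bC(d)$.

\begin{theorem}[{Angeltveit \cite[Theorem 3.1]{An}}]\label{t:An}
Let $a\geq2$, $N\geq1$ and $d=\lfloor(N-1)/a\rfloor$. If $a\nmid N$, then $\Delta^{N-1}/C_N\cdot\Delta^{N-a}$ is $C_N$-homotopy equivalent to $S^{\lambda_d}$. If $a\mid N$, it is $C_N$-homotopy equivalent to the mapping cone of the projection
\[
 (C_N/C_{N/a})_+\sma S^{\lambda_d}\to S^{\lambda_d}.
\]
\end{theorem}

\section{Pointed categories}\label{s:categories}

By a \emph{pointed category} we mean a category $D$ enriched in pointed sets, with finitely many objects. We denote basepoints by $0$. Linearizing the morphism sets, with $0$ identified with zero, gives a $k$-linear category $k(D)$. It is Morita equivalent to the ring $\bigoplus_{x,y}k(D(x,y))$, for which we use the same symbol. A pointed functor induces an exact functor of perfect complexes, and hence maps on $K$, $\THH$ and $\TC$. Throughout, $K$ is non-connective $K$-theory and $\TC$ is integral topological cyclic homology.

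Let $\Pi$ be the pointed category with object set $Q_0$ whose non-zero morphisms are the non-vanishing paths. Then $k(\Pi)=A$.

For $w\in\Omega$, let $\Pi_w$ have object set $\bZ/\ell$. Its non-zero morphisms are the pairs $(i,j)$ with $i\leq j<f(i)$, up to simultaneous translation by $\ell$. Sending $(i,j)$ to $w[i,j]$ defines a functor $\Pi_w\to\Pi$. Let $\Pi_{n,a}\subset\Pi_w$ be the full subcategory on $P/\ell\bZ$. By Lemma \ref{l:dynamics}(1) it depends only on $(n,a)$, and $k(\Pi_{n,a})=\Lambda_{n,a}(k)$.

The cyclic bar construction $B^{cy}(D)$ is the realization of the pointed cyclic set with $r$-simplices
\[
 \bigvee_{x_0,\ldots,x_r}D(x_0,x_1)\sma\cdots\sma D(x_r,x_0).
\]
The entries of a non-zero simplex of $B^{cy}(\Pi)$ concatenate to a closed path in $Q$. A cyclic operator either sends the simplex to $0$ or preserves this path up to rotation. Hence
\[
 B^{cy}(\Pi)=(Q_0)_+\vee\bigvee_w\bigvee_{e\geq1}B^{cy}(\Pi)[w^e],
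\]
where $w$ runs over all irreducible cyclic words. For $\Pi_w$ and $\Pi_{n,a}$ we write $[e]$ for the summand of simplices that go $e$ times around the cycle.

\begin{prop}\label{p:bar}
Let $w\in\Omega$ and $e\geq1$, and put $B_e=B^{cy}(\Pi_{n,a})[e]$. Then $B_e\cong S^1_+\sma_{C_e}X_e(P)$, and the maps
\[
 B_e\to B^{cy}(\Pi_w)[e]\to B^{cy}(\Pi)[w^e]
\]
are $S^1$-homotopy equivalences.
\end{prop}

\begin{proof}
Put $s=e\ell$. An $r$-simplex of the standard cyclic $(s-1)$-simplex is a sequence of integers $i_0\leq\cdots\leq i_r\leq i_0+s$, up to translation by $s$. We assign to it the tuple
\[
 (w[i_0,i_1],\ldots,w[i_r,i_0+s]).
\]
Every tuple of paths whose product is a rotation of $w^e$ arises in this way. Because $w$ is irreducible, two sequences give the same tuple exactly when they differ by translation by a multiple of $\ell$. The tuple has a vanishing entry exactly when the face $\{i_0,\ldots,i_r\}+s\bZ$ lies in $Y(\bZ)$. The same description applies to $B^{cy}(\Pi_w)[e]$, so the second map is an isomorphism. The subspace $B_e$ is given by the sequences with values in $P$.

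By \cite[Section 7.2]{HM97a}, the standard cyclic simplex realizes to $S^1\times\Delta(\bZ)$, with $C_s$ rotating the circle and permuting the vertices cyclically. The sequences with values in a given face realize to the product of $S^1$ with that face. So the first map is the inclusion
\[
 S^1_+\sma_{C_e}X_e(P)\to S^1_+\sma_{C_e}X_e(\bZ),
\]
and Proposition \ref{p:retract} applies.
\end{proof}

From now on we write
\[
 d(e)=\Big\lfloor\frac{en-1}{a}\Big\rfloor=\Big\lceil\frac{ec}{b}\Big\rceil-1.
\]

\begin{cor}\label{c:type}
If $a=1$ then $B_e$ is a point. Suppose $a\geq2$, and let $\lambda=\lambda_{d(e)}$.
\begin{enumerate}
\item If $b\nmid e$ then $B_e\simeq S^\lambda\sma(S^1/C_e)_+$.
\item If $b\mid e$ then $B_e$ is equivalent to the mapping cone of the map
\[
 \bigvee_g S^\lambda\sma(S^1/C_{e/b})_+\to S^\lambda\sma(S^1/C_e)_+
\]
which is the projection on each of the $g$ summands.
\end{enumerate}
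Both equivalences are $S^1$-equivariant.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:An} with $N=en$. We have $a\mid en$ if and only if $b\mid e$. In that case a generator of $C_e$ acts on $C_{en}/C_{en/a}\cong\bZ/a$ by adding $n$. This action has $g$ orbits, each with stabilizer $C_{e/b}$. Now induce up to $S^1$, and use that $\lambda$ is a representation of $S^1$.
\end{proof}

\section{The Ufnarovskii graph and the fiber of the trace}\label{s:graph}

In this section $k$ is any ring, and the paths in $\cR$ have length at most $L$, where $L\geq2$. We write $|\gamma|$ for the length of a path and $t(\gamma)$ for its final vertex. The following graph was introduced by Ufnarovskii \cite{Uf}. Holdaway and Smith \cite{HS} used it to compare graded modules over $A$ with graded modules over a path algebra.

\begin{defn}\label{d:graph}
The vertex set $U$ of $\Gamma$ is the set of non-vanishing paths of length $L$. Each non-vanishing path of length $L+1$ gives an arrow from its initial to its final subpath of length $L$. We label this arrow by its last letter. Let $\Pi_\Gamma$ be the pointed category of all paths in $\Gamma$. Let $\phi:\Pi_\Gamma\to\Pi$ send $x\in U$ to $t(x)$, and a path to the product of its labels.
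\end{defn}

There is a path in $\Gamma$ starting at $x$ with label $\gamma$ if and only if $x\gamma$ is a non-vanishing path in $Q$. This is because vanishing is detected on subpaths of length at most $L$. Such a path is unique, and it ends at the last $L$ letters of $x\gamma$.

\begin{lemma}\label{l:nonnil}
The functor $\phi$ maps the positive length part of $B^{cy}(\Pi_\Gamma)$ isomorphically onto $\bigvee_{w\notin\Omega}\bigvee_eB^{cy}(\Pi)[w^e]$.
\end{lemma}

\begin{proof}
On both sides a non-zero simplex is a subdivided closed path. So we must show that taking labels is a bijection from the closed paths of positive length in $\Gamma$ to the closed paths of positive length in $Q$ with no vanishing power.

Suppose $\gamma$ labels a closed path at $x$. Then $x\gamma^r$ is non-vanishing and ends in $x$, for every $r$. So no power of $\gamma$ vanishes, and $x$ consists of the last $L$ letters of $\gamma^L$. Conversely, if no power of $\gamma$ vanishes and $x$ is defined in this way, then $x\gamma$ is non-vanishing and ends in $x$.
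\end{proof}

Let $E$ be the fiber of the cyclotomic trace $K\to\TC$. It is a localizing invariant, so it takes Verdier sequences of stable $\infty$-categories, up to idempotent completion, to fiber sequences. The theorem of Dundas, Goodwillie and McCarthy \cite[Chapter 7]{DGM} says that $E$ inverts every map of connective ring spectra which on $\pi_0$ is surjective with nilpotent kernel. See \cite[Section 3]{LT} for this formulation.

For a pointed category $D$, let $D_0$ be the subcategory of identities and zero morphisms. For $F=K$, $\TC$ or $E$ we put
\[
 \widetilde F(D)=\cofib\big(F(k(D_0))\to F(k(D))\big).
\]
This is natural for all pointed functors, and $\widetilde K(\Pi)\simeq K(A,m)$. We call $D$ \emph{graded} if its non-zero morphisms have non-negative integer degrees which add under non-zero compositions, and only the identities have degree $0$.

\begin{lemma}\label{l:corner}
Let $D$ be graded and let $D'\subset D$ be a full subcategory. Suppose every morphism of sufficiently large degree factors through an object of $D'$. Then $\widetilde E(D')\to\widetilde E(D)$ is an equivalence.
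\end{lemma}

\begin{proof}
We first recall a standard consequence of localization. Let $\epsilon$ be an idempotent in a ring $B$. The thick subcategory of $\Perf(B)$ generated by $\epsilon B$ is $\Perf(\epsilon B\epsilon)$. By \cite{Ne} the quotient is, up to idempotent completion, $\Perf(B')$ for a ring spectrum $B'$ under $B$. The underlying module of $B'$ is the localization
\[
 \cofib\big(B\epsilon\otimes^{\mathbb L}_{\epsilon B\epsilon}\epsilon B\to B\big).
\]
Thus $B'$ is connective and $\pi_0B'=B/B\epsilon B$. We obtain a fiber sequence
\[
 E(\epsilon B\epsilon)\to E(B)\to E(B/B\epsilon B),
\]
natural in $(B,\epsilon)$.

Apply this to $B_0=k(D_0)$ and $B=k(D)$, where $\epsilon$ is the sum of the identities of the objects of $D'$. The ring $B/B\epsilon B$ is graded, its degree $0$ part is $B_0/B_0\epsilon B_0$, and by hypothesis it is zero in large degrees. So its positive part is nilpotent, and $E(B_0/B_0\epsilon B_0)\to E(B/B\epsilon B)$ is an equivalence. The lemma follows by taking the cofiber of the map between the two fiber sequences.
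\end{proof}

\begin{theorem}\label{t:fiber}
The map $\phi_*:\widetilde E(\Pi_\Gamma)\to\widetilde E(\Pi)$ is an equivalence.
\end{theorem}

\begin{proof}
We define a pointed category $D$ with object set $Q_0\sqcup U$, regarding vertices as paths of length $0$. A non-zero morphism $x\to y$ is a non-vanishing path $\gamma$ from $t(x)$ to $t(y)$ such that $x\gamma$ ends in $y$. The path $x\gamma$ itself is allowed to vanish. Composition is as in $\Pi$. This is well defined, since if $x\gamma$ ends in $y$ and $y\gamma'$ ends in $z$, then $x\gamma\gamma'$ ends in $z$.

Give $\gamma:x\to y$ the degree
\[
 2|\gamma|+|x|-|y|=|\gamma|+(|x\gamma|-|y|).
\]
The left side is additive. The right side is non-negative, and is zero only for identities. So $D$ is graded, and a morphism of degree at least $3L$ has $|\gamma|\geq L$.

The full subcategory of $D$ on $Q_0$ is $\Pi$. Let $D_U$ be the full subcategory on $U$. The assignments $x\mapsto t(x)$ and $\gamma\mapsto\gamma$ define a retraction $D\to\Pi$, and $\phi$ factors as
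\[
 \Pi_\Gamma\to D_U\to D\to\Pi.
\]
We show that $\widetilde E$ inverts each of these three functors.

Let $\gamma:x\to y$ have $|\gamma|\geq L$. Then $\gamma$ itself ends in $y$, so it factors as the empty path $x\to t(x)$ followed by $\gamma:t(x)\to y$. By Lemma \ref{l:corner}, $\widetilde E$ inverts the inclusion $\Pi\to D$, and hence also the retraction $D\to\Pi$.

We can also write $\gamma=z\gamma'$ with $|z|=L$. Then $z\in U$, and $\gamma$ factors as $z:x\to z$ followed by $\gamma':z\to y$. By Lemma \ref{l:corner}, $\widetilde E$ inverts $D_U\to D$.

Finally, let $I$ consist of the zero morphisms of $D_U$ and those $\gamma:x\to y$ for which $x\gamma$ vanishes. If $x\gamma$ vanishes then so does $x\gamma\gamma'$. So does $x'\gamma''\gamma$ for any $\gamma'':x'\to x$, because it ends in $x\gamma$. Thus $I$ is a two-sided ideal. If moreover $|\gamma''|\geq L$, then $\gamma''$ ends in $x$, and $\gamma''\gamma$ vanishes. Non-zero elements of $I$ have positive length, so $I^{L+1}=0$. By the description of paths in $\Gamma$, the composite $\Pi_\Gamma\to D_U\to D_U/I$ is an isomorphism. Since $\widetilde E$ inverts the second functor, it inverts the first.
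\end{proof}

\begin{lemma}\label{l:free}
If $k$ is regular then $K(k\Gamma,m)\simeq0$.
\end{lemma}

\begin{proof}
We use the following case of Waldhausen's theorem \cite{Wa}. If $B$ is a regular ring and $M$ is a $B$-bimodule which is finitely generated and free on each side, then $K_i(B)\to K_i(T_B(M))$ is an isomorphism for $i\geq0$.

Add arrows to $\Gamma$ to get a quiver $\Gamma'$ with the same number $r$ of arrows between every ordered pair of vertices. Then $k\Gamma$ is a retract of $k\Gamma'$, compatibly with the augmentations. Also $k\Gamma'=T_B(M)$ for $B=k^U$ and $M=(B\otimes_kB)^r$. This proves the vanishing in degrees $i\geq0$. For negative degrees, apply the case $i=0$ to Laurent polynomial rings over $k$ and use the fundamental theorem of Bass.
\end{proof}

\section{$\THH$, $\TF$ and $\TC$ of a monomial algebra}\label{s:TC}

Write $T=\THH(k)$. For a pointed category $D$ there is a natural equivalence of cyclotomic spectra
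\[
 \THH(k(D))\simeq T\sma B^{cy}(D).
\]
For one object this is \cite[Theorem 7.1]{HM97a}. In general it follows by the same regrouping of smash factors in the cyclic nerve of the spectral category $Hk\sma D$, together with Morita invariance \cite{BM}. The cyclotomic structure on $B^{cy}(\Pi)$ comes from repeating a simplex $p$ times. It identifies $B^{cy}(\Pi)[w^e]$ with the $C_p$-fixed points of $B^{cy}(\Pi)[w^{pe}]$. Hence for every set $\Omega'$ of irreducible cyclic words,
\[
 H(\Omega')=\bigvee_{w\in\Omega'}\bigvee_{e\geq1}T\sma B^{cy}(\Pi)[w^e]
\]
is a summand of $\THH(A)$ as a cyclotomic spectrum.

\begin{lemma}\label{l:tower}
Suppose $\cR$ is finite, and let $\Omega'\subset\Omega$. Then $\TC(H(\Omega'))$ is the limit of a tower whose $s$-th layer, for $s\geq1$, is the finite wedge
\[
 \bigvee_{w\in\Omega',\ e|w|=s}\Sigma\big(T\sma X_e(P)\big)_{hC_e}.
\]
The connectivity of this layer tends to infinity with $s$, uniformly in $\Omega'$. Moreover, the map $\bigvee_{w\in\Omega}\TC(H(\{w\}))\to\TC(H(\Omega))$ is an equivalence.
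\end{lemma}

\begin{proof}
Let $L$ bound the lengths of the relations, and let $H_s$ be the part of $H=H(\Omega')$ with $e|w|=s$. By Corollary \ref{c:type}, the summand of $w^e$ is zero if $a_w=1$ and is $2d(e)$-connective otherwise. In the latter case Lemma \ref{l:dynamics}(3) gives
\[
 d(e)\geq en/a-1\geq s/L^2-1.
\]
So $H=\bigvee H_s\simeq\prod H_s$. Homotopy orbits, homotopy fixed points and the Tate construction therefore all take this wedge to a product.

By \cite[Section II.4]{NS}, $\TC$ of a connective cyclotomic spectrum $H$ is the fiber of $\varphi-\mathrm{can}:H^{hS^1}\to(H^{tS^1})^\wedge$, where the target is profinitely completed. In our case this is a map
\[
 \prod_sH_s^{hS^1}\to\prod_s(H_s^{tS^1})^\wedge,
\]
in which $\mathrm{can}$ preserves $s$ and the $p$-component of $\varphi$ multiplies $s$ by $p$. Truncating the products gives a tower whose $s$-th layer is the fiber of $\mathrm{can}:H_s^{hS^1}\to(H_s^{tS^1})^\wedge$.

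By Proposition \ref{p:bar}, $H_s$ is a finite wedge of spectra $S^1_+\sma_{C_e}M$ with $M=T\sma X_e(P)$. The $S^1$-Tate construction of such a spectrum is $\Sigma M^{tC_e}$. This is already profinitely complete: by \cite[Lemma I.2.6]{NS} it is the limit of the $\Sigma(\tau_{\leq i}M)^{tC_e}$, whose homotopy groups have bounded exponent. So the layer is $\Sigma(H_s)_{hS^1}$, which has the stated form and connectivity.

For the last claim, split off the finitely many words of length at most $N$. On that part the map is an equivalence because $\TC$ is exact. On the remaining part, the connectivity of both source and target tends to infinity with $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
For $w\in\Omega$, the augmentation ideals of $k(\Pi_{n,a})$ and $k(\Pi_w)$ are nilpotent, so $\widetilde E$ vanishes on both categories. With Proposition \ref{p:bar} this gives
\[
 K(\Lambda_{n_w,a_w}(k),m)\simeq\widetilde K(\Pi_w)\simeq\widetilde\TC(\Pi_w)\simeq\TC(H(\{w\})).
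\]

Suppose $\cR$ is finite. The functors $\phi$ and $\Pi_w\to\Pi$ induce a map
\[
 \widetilde F(\Pi_\Gamma)\vee\bigvee_{w\in\Omega}\widetilde F(\Pi_w)\to\widetilde F(\Pi)
\]
for each term $F$ of the fiber sequence $E\to K\to\TC$. For $F=E$ it is an equivalence by Theorem \ref{t:fiber}. For $F=\TC$ it is an equivalence by Lemmas \ref{l:nonnil} and \ref{l:tower}. So it is an equivalence for $F=K$. This proves the last statement of the theorem.

If $m$ is nilpotent, all paths of some length $L$ vanish. We may then discard the relations of length greater than $L$, and $\Gamma$ is empty. This proves the nilpotent case.

Finally, let $k$ be regular and $\cR$ arbitrary. Use a superscript $L$ for the objects defined by the relations of length at most $L$. By Lemma \ref{l:free} and the finite case, the maps
\[
 \bigvee_{w\in\Omega^L}\widetilde K(\Pi_w^L)\to\widetilde K(\Pi^L)
\]
are equivalences. They are compatible as $L$ grows, since the functors $\Pi_w^L\to\Pi^L$ commute with the quotient functors. The sets $\Omega^L$ increase to $\Omega$, and for fixed $w\in\Omega$ we have $\Pi_w^L=\Pi_w$ once $L\geq\max_i(f_w(i)-i)$. The ring $A$ is the colimit of the $k(\Pi^L)$. As $K$-theory commutes with filtered colimits, the result follows.
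\end{proof}

It remains to compute $K(\Lambda_{n,a}(k),m)$ for $a\geq2$. Here we follow the method of \cite{HM97a,HM97b}. Over a perfect field the result is, in substance, one summand of the calculation in \cite{An}. We give the argument in a form that also applies to $\bZ$.

Fix a prime $p$ and write $b=p^ub'$ with $p\nmid b'$. For $v\geq u$ and $j\geq1$ prime to $p$, put $\lambda=\lambda_{d(p^vj)}$ and
\[
 M_j=(T\sma S^\lambda)^{C_{p^v}},\qquad
 M'_j=\begin{cases}(T\sma S^\lambda)^{C_{p^{v-u}}}&\text{if }b'\mid j,\\ 0&\text{if }b'\nmid j.\end{cases}
\]
These are genuine fixed points. Let $M''_j$ be the cofiber of the transfer $V^u:M'_j\to M_j$. For $0\leq r\leq v$ we have
\begin{equation}\label{e:dim}
 \dim_\bC\lambda^{C_{p^{v-r}}}=d(p^rj),
\end{equation}
because both sides count the positive integers $h$ with $hp^{v-r}<p^vjc/b$. The subgroups of $C_{p^{v-u}}$ correspond to the range $u\leq r\leq v$.

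\begin{prop}\label{p:padic}
Let $k$ be any ring, let $a\geq2$, and fix $i\in\bZ$. For all sufficiently large $v$,
\[
 \pi_i\big(K(\Lambda_{n,a}(k),m)^\wedge_p\big)\cong\prod_{p\nmid j}\Big(\pi_{i-1}\big((M''_j)^\wedge_p\big)\oplus\pi_{i-2}\big((M'_j)^\wedge_p\big)^{\oplus(g-1)}\Big).
\]
\end{prop}

\begin{proof}
We work after $p$-completion. The spectrum on the left is then the homotopy equalizer of the identity and the restriction map $R$ on
\[
 \TF=\holim_F\Big(\bigvee_eT\sma B_e\Big)^{C_{p^r}}.
\]
We have the fundamental cofiber sequences \cite[Theorem 2.2]{HM97a}
\[
 (T\sma B_e)_{hC_{p^r}}\to(T\sma B_e)^{C_{p^r}}\xto{R}(T\sma B_{e/p})^{C_{p^{r-1}}},
\]
where the last term is zero if $p\nmid e$. The first term is $2d(e)$-connective. By induction on $r$, the connectivity of the middle term tends to infinity with $e$. Hence $\TF\simeq\prod_e\TF_e$ with $\TF_e=\holim_F(T\sma B_e)^{C_{p^r}}$, and the equalizer is
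\[
 \prod_{p\nmid j}\holim_R\TF_{p^vj}.
\]
The same sequences show that the fiber of $R:\TF_{pe}\to\TF_e$ is $(2d(pe)-1)$-connective. So $\pi_i$ of the $j$-th factor is $\pi_i\TF_{p^vj}$ for large $v$. Since $d(p^vj)\geq d(p^v)$, one choice of $v$ works for all $j$.

For an $S^1$-spectrum $M$ there is a natural $p$-adic equivalence
\[
 \Sigma M^{C_{p^v}}\simeq\holim_F\big(M\sma(S^1/C_{p^v})_+\big)^{C_{p^r}},
\]
under which the projection $S^1/C_{p^{v-u}}\to S^1/C_{p^v}$ induces $\Sigma V^u$; see \cite[Section 8]{HM97a} and \cite[Section 4.2]{HM97b}. On the right we may replace $C_{p^v}$ by $C_{p^vj}$ for any $j$ prime to $p$. Indeed, on the fixed points of a finite $p$-subgroup, the projection $S^1/C_{p^v}\to S^1/C_{p^vj}$ is either a map of empty sets or a $j$-fold covering of circles. So it is a $p$-local stable $C_{p^r}$-equivalence for every $r$.

Now apply Corollary \ref{c:type} with $e=p^vj$. Since $v\geq u$, we have $b\mid e$ if and only if $b'\mid j$. In both cases $\TF_e$ is the suspension of the cofiber of the map $\bigvee_gM'_j\to M_j$ all of whose components are $V^u$. After an automorphism of the source this map is $(V^u,0,\ldots,0)$. Therefore
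\[
 \TF_e\simeq\Sigma M''_j\vee\bigvee_{g-1}\Sigma^2M'_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:split} we can treat one $w\in\Omega$ at a time. If $a=1$ then $K(\Lambda_{n,a}(k),m)$ is trivial. So are the stated groups, since $b=g=1$. Assume $a\geq2$.

The homotopy groups of $T$ are $\bF_p$-vector spaces. By Lemma \ref{l:tower}, applied to $\Lambda_{n,a}(k)$, and the homotopy orbit spectral sequence, each $K_i(\Lambda_{n,a}(k),m)$ is killed by a power of $p$, and is zero for $i\leq0$. So Proposition \ref{p:padic} computes the integral groups.

We recall \cite[Proposition 9.1]{HM97a}. For a complex $S^1$-representation $\lambda$, the spectrum $(T\sma S^\lambda)^{C_{p^v}}$ has no odd homotopy, and
\[
 \pi_{2i}(T\sma S^\lambda)^{C_{p^v}}\cong W_t(k),\qquad t=|\{0\leq r\leq v\mid\dim_\bC\lambda^{C_{p^r}}\leq i\}|.
\]
The transfer from the $C_{p^{v-1}}$-fixed points induces the Verschiebung $W_{t-1}(k)\to W_t(k)$.

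Put $N=\lfloor qb/c\rfloor$, so that $d(e)\leq q-1$ if and only if $e\leq N$. Let $t(j)$ be as in Lemma \ref{l:witt}. For large $v$, formula \eqref{e:dim} gives
\[
 \pi_{2q-2}M_j\cong W_{t(j)}(k),\qquad\pi_{2q-2}M'_j\cong W_{t(j)-u}(k)\quad\text{if }b'\mid j.
\]
The Verschiebung is injective, so $M''_j$ has no odd homotopy. The group $\pi_{2q-2}M''_j$ is $W_{t(j)}(k)$ if $b'\nmid j$ and $W_{\min(t(j),u)}(k)$ if $b'\mid j$. Proposition \ref{p:padic} and Lemma \ref{l:witt} now give
\begin{align*}
 K_{2q-1}(\Lambda_{n,a}(k),m)&\cong\bW_N(k)/V_b\bW_{\lfloor N/b\rfloor}(k),\\
 K_{2q}(\Lambda_{n,a}(k),m)&\cong\bW_{\lfloor N/b\rfloor}(k)^{\oplus(g-1)}.
\end{align*}
Since $\lfloor N/b\rfloor=\lfloor q/c\rfloor$, these are the stated groups.

They are zero unless $N\geq1$, that is, unless $n\leq qa$. If the relations have length at most $L$, Lemma \ref{l:dynamics}(3) then gives $\ell\leq nL\leq qL^2$.
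\end{proof}

\section{Integer coefficients}\label{s:integers}

Now let $k=\bZ$. For coprime positive integers $b$, $c$ and for $q\geq0$, put
\[
 \tau_q=\prod_{1\leq e\leq qb/c}e\,\big(q+1-\lceil ec/b\rceil\big),\qquad
 \sigma_q=\prod_{1\leq h\leq q/c}h\,(q+1-hc).
\]

\begin{theorem}\label{t:integers}
Let $A=\bZ Q/(\cR)$ be any monomial algebra. Then
\[
 K_i(A,m)\cong\bigoplus_{w\in\Omega}G_i(w),
\]
where $G_i(w)=K_i(\Lambda_{n_w,a_w}(\bZ),m)$ is finitely generated and is zero for $i\leq0$. For $q\geq1$ and $(g,b,c)=(g_w,b_w,c_w)$ the following hold.
\begin{enumerate}
\item The rank of $G_{2q-1}(w)$ is the number of integers $e$ with $(q-1)b<ec<qb$. Its torsion subgroup has order $\sigma_{q-1}^{\,g-1}$.
\item The rank of $G_{2q}(w)$ is $g-1$ if $c\mid q$, and $0$ otherwise. Its torsion subgroup has order $\tau_q/\sigma_q$.
\end{enumerate}
If $\cR$ is finite, each $K_i(A,m)$ is finitely generated.
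\end{theorem}

For $\bZ[x]/(x^a)$ we have $(g,b,c)=(1,a,1)$, and $\tau_q/\sigma_q=(aq)!\,(q!)^{a-2}$ is the order found in \cite{AGH}. For $\bZ[x,y]/(xy)$ only the word $xy$ contributes, with $(g,b,c)=(2,1,1)$. We get $\bZ$ in degree $2q$ and a group of order $(q!)^2$ in degree $2q+1$, in agreement with \cite{AG}.

\begin{proof}
The decomposition is Theorem \ref{t:split}. The groups $\pi_i\THH(\bZ)$ are finitely generated, so Lemma \ref{l:tower} gives both finite generation statements and the vanishing for $i\leq0$. If $a=1$, the formulas describe the zero group. So assume $a\geq2$. It suffices to check the ranks and orders after completing at each prime $p$.

We use the theorem of Angeltveit, Gerhardt and Hesselholt \cite[Theorem B]{AGH}. Let $\lambda$ be a complex $S^1$-representation, and put $\delta_r=\dim_\bC\lambda^{C_{p^{v-r}}}$ for $0\leq r\leq v$. Then:
\begin{itemize}
\item $\pi_{2i}(T\sma S^\lambda)^{C_{p^v}}$ is free of rank $|\{r\mid\delta_r=i\}|$;
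\item $\pi_{2i-1}(T\sma S^\lambda)^{C_{p^v}}$ is finite of order $\prod_{r:\,\delta_r<i}p^r(i-\delta_r)$;
\item the transfer $V$ from the $C_{p^{v-1}}$-fixed points is injective in all degrees, and has free cokernel in even degrees.
\end{itemize}
In particular $\pi_*M''_j=\pi_*M_j/\pi_*M'_j$, and this is free in even degrees and finite in odd degrees.

Take $v$ large and substitute \eqref{e:dim}. We index the pairs $(j,r)$ by $e=p^rj$. The pairs that occur for the spectra $M'_j$ are those with $e=bh$ for an integer $h$. For these, $d(e)=hc-1$, and the power of $p$ in the order formula is $p^{r-u}$, which is the $p$-part of $h$. After $p$-completion we find:
\begin{itemize}
\item $\prod_j\pi_{2q-2}M_j$ has rank $|\{e\mid(q-1)b<ec\leq qb\}|$;
\item $\prod_j\pi_{2q-2}M'_j$ has rank $1$ if $c\mid q$, and rank $0$ otherwise;
\item the orders of $\prod_j\pi_{2q-1}M_j$ and $\prod_j\pi_{2q-1}M'_j$ are the $p$-parts of $\tau_q$ and $\sigma_q$, respectively.
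\end{itemize}
The equation $ec=qb$ has an integer solution exactly when $c\mid q$. So $\prod_j\pi_{2q-2}M''_j$ has the rank stated in (1), and the order of $\prod_j\pi_{2q-1}M''_j$ is the $p$-part of $\tau_q/\sigma_q$.

By Proposition \ref{p:padic}, the completion of $G_{2q-1}(w)$ is the sum of the free module $\prod_j\pi_{2q-2}M''_j$ and $g-1$ copies of the finite group $\prod_j\pi_{2q-3}M'_j$. The completion of $G_{2q}(w)$ is the sum of the finite group $\prod_j\pi_{2q-1}M''_j$ and $g-1$ copies of the free module $\prod_j\pi_{2q-2}M'_j$. This proves (1) and (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAFPP} M.~Adamaszek, H.~Adams, F.~Frick, C.~Peterson and C.~Previte-Johnson, \emph{Nerve complexes of circular arcs}, Discrete Comput. Geom. 56 (2016), 251--273.

\bibitem{An} V.~Angeltveit, \emph{On the $K$-theory of truncated polynomial rings in non-commuting variables}, Bull. Lond. Math. Soc. 47 (2015). Numbering as in arXiv:1409.4157.

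\bibitem{AG} V.~Angeltveit and T.~Gerhardt, \emph{On the algebraic $K$-theory of the coordinate axes over the integers}, Homology Homotopy Appl. 13 (2011), 103--111.

\bibitem{AGH} V.~Angeltveit, T.~Gerhardt and L.~Hesselholt, \emph{On the $K$-theory of truncated polynomial algebras over the integers}, J. Topol. 2 (2009), 277--294. Numbering as in arXiv:0809.3544.

\bibitem{BM} A.~Blumberg and M.~Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. 16 (2012), 1053--1120.

\bibitem{DGM} B.~Dundas, T.~Goodwillie and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Algebra and Applications 18, Springer, 2013.

\bibitem{Gu} W.~Gustafson, \emph{Global dimension in serial rings}, J. Algebra 97 (1985), 14--16.

\bibitem{Han} Y.~Han, \emph{Hochschild (co)homology dimension}, J. London Math. Soc. 73 (2006), 657--668.

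\bibitem{HI} E.~Hanson and K.~Igusa, \emph{Resolution quiver and cyclic homology criteria for Nakayama algebras}, J. Algebra 553 (2020), 138--153.

\bibitem{He07} L.~Hesselholt, \emph{On the $K$-theory of the coordinate axes in the plane}, Nagoya Math. J. 185 (2007), 93--109.

\bibitem{He15} L.~Hesselholt, \emph{The big de Rham--Witt complex}, Acta Math. 214 (2015), 135--207.

\bibitem{HM97a} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997), 29--101.

\bibitem{HM97b} L.~Hesselholt and I.~Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent. Math. 130 (1997), 73--97.

\bibitem{HS} C.~Holdaway and S.~P.~Smith, \emph{An equivalence of categories for graded modules over monomial algebras and path algebras of quivers}, J. Algebra 353 (2012), 249--260.

\bibitem{IZ} K.~Igusa and D.~Zacharia, \emph{On the cyclic homology of monomial relation algebras}, J. Algebra 151 (1992), 502--521.

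\bibitem{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019), 877--930.

\bibitem{LM} A.~Lindenstrauss and R.~McCarthy, \emph{The algebraic $K$-theory of extensions of a ring by direct sums of itself}, Indiana Univ. Math. J. 57 (2008).

\bibitem{Ne} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem{Rig} N.~Riggenbach, \emph{$K$-theory of truncated polynomials}, arXiv:2211.11110.

\bibitem{Rin} C.~M.~Ringel, \emph{The Gorenstein projective modules for the Nakayama algebras. I}, J. Algebra 385 (2013), 241--261.

\bibitem{Sh} D.~Shen, \emph{A note on resolution quivers}, arXiv:1211.5831.

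\bibitem{Sp} M.~Speirs, \emph{On the $K$-theory of coordinate axes in affine space}, arXiv:1901.08550.

\bibitem{Uf} V.~Ufnarovskii, \emph{A growth criterion for graphs and algebras defined by words}, Math. Notes 31 (1982), 238--241.

\bibitem{Wa} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978), 135--256.

\end{thebibliography}

\end{document}
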